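# Differentiating nonsmooth solvers without contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolte, Pauwels and Vaiter proved that automatic differentiation of a nonsmooth fixed-point iteration converges almost everywhere to the derivative of the limit when the iteration is a strict contraction. They left the non-contractive case open. We treat it for averaged semialgebraic iterations, the class containing the standard splitting methods. If the iterates converge faster than every power of the iteration count, their Jacobians converge almost everywhere, without any uniqueness or nondegeneracy assumption. The rate condition is sharp: for every $\nu$, Douglas–Rachford can converge at rate $k^{-\nu}$ to the unique solution of a convex problem while its derivatives are wrong at every parameter. Finally, a slowly vanishing anchor makes the derivatives converge for every definable nonexpansive map with a fixed point.

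## 1. Introduction

Let $\Theta\subset\mathbb R^m$ be open, and let $F:\mathbb R^p\times\Theta\to\mathbb R^p$ and $x_0:\Theta\to\mathbb R^p$ be locally Lipschitz. Throughout, each $F_\theta=F(\cdot,\theta)$ has a fixed point. Consider
$$x_{k+1}(\theta)=F(x_k(\theta),\theta).$$
For almost every $\theta$, nonsmooth automatic differentiation of this recursion, in forward or reverse mode, computes the classical Jacobian $Dx_k(\theta)$ [1, 2]. The basic question is whether these Jacobians converge to the Jacobian of the limit.

Forward–backward splitting, Douglas–Rachford, ADMM and the primal-dual hybrid gradient method (PDHG) are usually not contractions. In suitable variables they are **averaged**: for some $\kappa>0$,
$$\|F_\theta x-F_\theta y\|^2+\kappa\|(x-F_\theta x)-(y-F_\theta y)\|^2\le\|x-y\|^2. \tag{1}$$
The case $\kappa=1$ is called firmly nonexpansive. Under (1), $x_k(\theta)$ converges to some fixed point $x_\infty(\theta)$, which may depend on the whole trajectory.

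### Previous results

For smooth iterations with spectral radius less than one, convergence of derivatives is due to Gilbert [3]. Bolte, Pauwels and Vaiter [1] proved almost everywhere convergence for path-differentiable contractions, with applications to semialgebraic splitting methods. Their paper ends with the problem of removing the contraction hypothesis. Grazzi, Pontil and Salzo [4] sharpened the rates for contractions.

Mehmood and Ochs [5, 6] treated proximal gradient methods, including accelerated and time-varying ones. They assume partial smoothness, nondegeneracy and restricted positive definiteness, which restore contraction near the solution. The results without contraction that I know concern special smooth settings, notably Sinkhorn's algorithm [7] and Morse–Bott gradient flows [8].

Schechtman [9] proved that limits and derivatives commute almost everywhere for one-parameter definable families. A sequence of iterates is in general not such a family, since its complexity grows with $k$.

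### New results

Call a map **tame** if its restrictions to compact boxes are definable in a fixed polynomially bounded o-minimal structure. This includes all compositions of continuous semialgebraic maps and real-analytic maps.

**Theorem 1.** *Let $F$ be tame and averaged. Let $\mathcal E$ be the set of $\theta$ such that $\|x_k(\theta)-x_\infty(\theta)\|=O(k^{-\nu})$ for every $\nu$. For almost every $\theta\in\mathcal E$, the map $x_\infty$ is differentiable at $\theta$ and*
$$Dx_k(\theta)\longrightarrow Dx_\infty(\theta).$$
*The same holds for the maps $\theta\mapsto P(x_k(\theta),\theta)$, for any tame locally Lipschitz output map $P$.*

No uniformity of the rate in $\theta$ is assumed. The output $P$ can be a nonsmooth loss, or the proximal step that recovers the primal solution.

**Corollary.** *Let $F$ be tame and averaged. Suppose that for each $\theta$ an error bound*
$$\operatorname{dist}(x,\operatorname{Fix}F_\theta)\le C_\theta\|x-F_\theta x\|$$
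*holds near $x_\infty(\theta)$. Then $Dx_k\to Dx_\infty$ almost everywhere in $\Theta$. The error bound is automatic if each $F_\theta$ is piecewise affine.*

This covers the methods above on linear programs, convex quadratic programs and the Lasso. All the data, including the matrices, may depend on $\theta$. Uniqueness and strict complementarity may fail for every $\theta$.

Averagedness cannot be weakened to nonexpansiveness. The map $z\mapsto z^2/(2|z|)$ is nonexpansive on $\mathbb C$. Its orbit $2^{-k}e^{i2^k\theta}$ converges linearly to zero, with derivative of modulus one. More surprisingly, no polynomial rate suffices even for firmly nonexpansive maps.

**Theorem 2.** *For every integer $\nu\ge1$ there is a semialgebraic Lipschitz map $F:\mathbb R^{11}\times(0,1)\to\mathbb R^{11}$ with the following properties. Each $F_\theta$ is firmly nonexpansive and has a unique fixed point. For $x_0=0$, the maps $x_k$ and $x_\infty$ are rational in $\theta$, and for all $k\ge1$ and all $\theta$,*
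$$\|x_k(\theta)-x_\infty(\theta)\|\le Ck^{-\nu},\qquad \|x_k'(\theta)-x_\infty'(\theta)\|\ge c>0 .$$
*The same behaviour occurs for Douglas–Rachford in $\mathbb R^{22}$, applied to minimizing a closed convex semialgebraic function over an affine subspace, with a unique minimizer.*

A small change to the algorithm removes the need for any rate assumption. Fix a rational $\alpha\in(0,1)$ and put $\lambda_k=(k+2)^{-\alpha}$. Given a conservative Jacobian $\mathcal J$ of $F$, consider Halpern's anchored iteration and its automatic differentiation:
$$x_{k+1}=(1-\lambda_k)F(x_k,\theta),\qquad J_{k+1}=(1-\lambda_k)(A_kJ_k+B_k),\quad [A_k,B_k]\in\mathcal J(x_k,\theta). \tag{2}$$

**Theorem 3.** *Let $F$ and $\mathcal J$ be definable in any o-minimal structure. Assume each $F_\theta$ is nonexpansive and $\|A\|\le1$ for all $[A,B]\in\mathcal J(x,\theta)$, as holds for the Clarke Jacobian. Let $x^*(\theta)$ be the fixed point of least norm.*

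*There is a finite partition of $\Theta$ into definable $C^1$ manifolds $S$, on each of which $x^*$ is $C^1$, such that for **every** $\theta\in S$, every initialization and every selection in (2),*
$$J_ke\longrightarrow D(x^*|_S)(\theta)\,e\qquad\text{for all }e\in T_\theta S .$$
*In particular, $J_k\to Dx^*(\theta)$ on an open set of full measure. In a polynomially bounded structure the error is $O(k^{-a})$ for some $a=a(\theta)>0$. The theorem is false for $\alpha=1$.*

Theorem 3 applies, for example, to splitting methods for degenerate semidefinite and exponential cone programs that have a primal-dual solution.

Two questions are not settled here. Theorem 1 gives no rate for the derivatives. I also do not know whether its rate hypothesis can be dropped in the special case of proximal gradient descent.

## 2. Preliminaries

We use cell decomposition, monotonicity, definable choice and the definable Sard theorem; see [10]. In a polynomially bounded structure, a definable function of $r\downarrow0$ is $O(r^{-q})$ for some $q$. If it tends to zero, it is $O(r^a)$ for some $a>0$.

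A *conservative Jacobian* $\mathcal J$ of $G$ is a locally bounded set-valued map, with closed graph and nonempty values, such that along every absolutely continuous curve $z$,
$$(G\circ z)'(t)=Vz'(t)\quad\text{for all }V\in\mathcal J(z(t)),\text{ for a.e. }t. \tag{3}$$
The Clarke Jacobian $\partial G$ of a locally Lipschitz definable map is definable and conservative [2].

In Lemmas 4 and 5, $\Omega\subset\mathbb R^n$ is a bounded open box, and $G:\Omega\to\mathbb R^p$ is $\Lambda$-Lipschitz and definable in a polynomially bounded structure.

Such maps are semismooth at each point [11], but not uniformly in the point. The key lemma says that semismoothness is uniform once a few scales are discarded.

**Lemma 4.** *For $y\in\Omega$ and $0<\varepsilon\le1/2$, let $\mathcal B(y,\varepsilon)$ be the set of $r>0$ for which there are $z\in\Omega$ and $V\in\partial G(z)$ with*
$$\|z-y\|\le r,\qquad \|G(z)-G(y)-V(z-y)\|>\varepsilon r .$$
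*Then $\mathcal B(y,\varepsilon)$ is covered by at most $C\log(1/\varepsilon)$ intervals of the form $[a,2a]$, where $C$ is independent of $y$ and $\varepsilon$.*

*Proof.* Define $\mathcal B^\circ(y,\varepsilon)$ in the same way, but with $\|z-y\|=r$. Choose witnesses $z(r),V(r)$ definably in $(y,\varepsilon,r)$, and put
$$\sigma(r)=\frac{z(r)-y}{r},\qquad g(r)=\frac{G(z(r))-G(y)}{r}.$$
Then $\|\sigma\|=1$ and $\|g\|\le\Lambda$. By cell decomposition, $\mathcal B^\circ(y,\varepsilon)$ is a union of at most $N$ points and intervals, and on each of these intervals all coordinates of $\sigma$ and $g$ are $C^1$ and monotone. Here $N$ is independent of $y$ and $\varepsilon$.

On these intervals, (3) gives $g+rg'=V(\sigma+r\sigma')$ almost everywhere. Hence
$$\frac\varepsilon r<\frac{\|g-V\sigma\|}{r}\le\|g'\|+\Lambda\|\sigma'\|.$$
The coordinates are bounded and monotone, so integration gives $\int_{\mathcal B^\circ(y,\varepsilon)}dr/r\le C/\varepsilon$. Therefore
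$$Q(\varepsilon)=\sup\big(\{1\}\cup\{b/a:\ [a,b]\subset\mathcal B^\circ(y,\varepsilon)\text{ for some }y\in\Omega\}\big)$$
is finite. It is definable and nonincreasing, so $Q(\varepsilon)\le\varepsilon^{-q}$ for some $q$. Thus $\mathcal B^\circ(y,\varepsilon)$ is covered by $N$ intervals $[a,a\varepsilon^{-q}]$.

If $z$ witnesses $r\in\mathcal B(y,\varepsilon)$, then $r'=\|z-y\|$ lies in $\mathcal B^\circ(y,\varepsilon)$ and $r'\le r\le2\Lambda r'/\varepsilon$. So $\mathcal B(y,\varepsilon)$ is covered by $N$ intervals $[a,2\Lambda a\varepsilon^{-q-1}]$. ∎

The next lemma is a form of the strengthened projection formula of Bianchi, Hachem and Schechtman [12].

**Lemma 5.** *The set $G^{-1}(0)$ is a finite union of definable $C^2$ manifolds $S$ with the following property. For each compact $S_0\subset S$ there are $C,r>0$ such that*
$$\|V\xi\|\le C\|z-\bar z\|\,\|\xi\|$$
*whenever $\bar z\in S_0$, $\xi\in T_{\bar z}S$, $\|z-\bar z\|\le r$ and $V\in\partial G(z)$.*

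*Proof.* By [13], the graph of $G$ has a definable $C^2$ Verdier stratification in which $G^{-1}(0)\times\{0\}$ is a union of strata $S\times\{0\}$. The Verdier condition says that, locally along such a stratum,
$$\operatorname{dist}\big((\xi,0),T_wX\big)\le C\|w-(\bar z,0)\|\,\|\xi\|$$
for points $w$ in adjacent strata $X$. For almost every $z$, the stratum through $(z,G(z))$ has dimension $n$, and its tangent space is the graph of $DG(z)$. As $G$ is Lipschitz, this proves the bound for $V=DG(z)$ at almost every $z$. It passes to $\partial G(z)$, because $\partial G(z)\xi$ is unchanged when a null set is omitted from the definition of the Clarke Jacobian [14, Prop. 2.6.4]. Compactness gives uniform constants. ∎

**Lemma 6.** *Let $T$ be tame and averaged. If an orbit of $T$ converges faster than every power of $k$, it converges linearly.*

*Proof.* Let the limit be $0$. The limit $T_0w=\lim_{r\downarrow0}T(rw)/r$ exists by monotonicity, and it is uniform on the unit sphere by equicontinuity. By polynomial boundedness there is $a>0$ with $\|T(rw)-rT_0w\|\le r^{1+a}$ for unit $w$ and small $r$.

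If convergence is not linear, then $\|x_{k+1}\|/\|x_k\|\to1$ along a subsequence. By (1), $\|Tx_k-x_k\|=o(\|x_k\|)$ along it. Passing to a further subsequence, $x_k/\|x_k\|\to w$ with $T_0w=w$. Put $r=\|x_k\|$. Nonexpansiveness gives
$$\|x_{k+n}-rw\|\le o(r)+nr^{1+a}.$$
For $n=\lfloor r^{-a}/4\rfloor$ and large $k$ we get $\|x_{k+n}\|\ge r/2$. But the hypothesis gives $\|x_{k+n}\|=O(n^{-2/a})=O(r^2)$, a contradiction. ∎

## 3. Proof of Theorem 1

Difference quotients of $x_K$ are close to those of $x_\infty$ at scales much larger than $\|x_K-x_\infty\|$. The difficulty is that $Dx_K$ might oscillate at finer scales. Step 4 rules this out.

**Step 0: reductions.** The statement is local in $\theta$, so we replace $\Theta$ by a relatively compact open box. Put $G(x,\theta)=x-F(x,\theta)$ and $z_k(\theta)=(x_k(\theta),\theta)$ for $k\le\infty$. Every $[H,B]\in\partial G(z)$ satisfies
$$\|(I-H)\xi\|^2+\kappa\|H\xi\|^2\le\|\xi\|^2. \tag{4}$$
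Indeed, (1) gives this at points of differentiability, and the condition is closed and convex in $H$.

Apply Lemma 5 on the boxes $(-j,j)^p\times\Theta$. This covers $G^{-1}(0)$ by countably many manifolds $S$. By Sard's theorem, almost every $\theta$ is a regular value of all the projections $S\to\Theta$. By Lemma 6 and inner regularity of Lebesgue measure, it suffices to treat a compact set $E\subset\mathcal E$ for which there are an integer $N$ and a manifold $S$ such that:

- $\|x_k-x_\infty\|\le\varepsilon_k:=Ne^{-k/N}$ on $E$, for all $k$;
- $z_\infty(E)\subset S$, and $S\to\Theta$ is a submersion at each point of $z_\infty(E)$.

The set $z_\infty(E)$ is compact, since convergence is uniform on $E$. Constants below may depend on $E$. The submersion property gives $C,r>0$ such that for every $\theta\in E$:

(a) for each unit vector $e$ there is $v$ with $\|v\|\le C$ and $(v,e)\in T_{z_\infty(\theta)}S$;

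(b) if $\|\theta'-\theta\|\le r$, then $F_{\theta'}$ has a fixed point within $C\|\theta'-\theta\|$ of $x_\infty(\theta)$.

By (b) and nonexpansiveness, all orbits $z_k(\theta')$ with $\operatorname{dist}(\theta',E)\le r$ lie in one bounded box $\Omega$. By induction, $z_k$ is $C(k+1)$-Lipschitz on $B(\theta,r)$. Hence $\|z_k(\theta')-z_\infty(\theta)\|\le Ck^{-2}$ when $\|\theta'-\theta\|\le k^{-3}$ and $k$ is large. Lemma 5 gives $k_0$ such that, for $k\ge k_0$ and such $\theta'$,
$$\|V\xi\|\le Ck^{-2}\|\xi\|\qquad\big(V\in\partial G(z_k(\theta')),\ \xi\in T_{z_\infty(\theta)}S\big). \tag{5}$$

**Step 1: an energy bound.** Fix $\theta\in E$, $K\ge k_0$, and a line with unit direction $e$. Let $u_k$ be the derivative of $x_k$ along this line, and take $v$ as in (a). By (3), almost everywhere on the line,
$$u_{k+1}=u_k-V_k(u_k,e),\qquad V_k=[H_k,B_k]\in\partial G(z_k).$$
Inside $B(\theta,K^{-3})$, inequality (5) turns this into
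$$u_{k+1}-v=(I-H_k)(u_k-v)+O(k^{-2}),\qquad k_0\le k\le K. \tag{6}$$
By (4), the $u_k$ are bounded independently of $K$, and
$$\|u_{k+1}-v\|^2+\kappa\|u_{k+1}-u_k\|^2\le\|u_k-v\|^2+Ck^{-2}.$$
Thus, at almost every point of the line in $B(\theta,K^{-3})$,
$$\max_{k\le K}\|u_k\|\le C,\qquad \sum_{k<K}\|u_{k+1}-u_k\|^2\le C. \tag{7}$$
The line was arbitrary. So $z_0,\dots,z_K$ are $L$-Lipschitz on $B(\theta,K^{-3})$, with $L$ independent of $K$ and $\theta\in E$.

**Step 2: differentiability of the limit.** Let $\theta\in E$, let $\rho=\|\theta'-\theta\|$ be small, and take $K=\lfloor\rho^{-1/3}\rfloor$. Then $x_K(\theta')$ is within $L\rho+\varepsilon_K+C\rho\le C'\rho$ of the fixed point in (b). All later iterates stay this close to it. Therefore
$$\|x_\infty(\theta')-x_\infty(\theta)\|\le C\|\theta'-\theta\|. \tag{8}$$
By Stepanov's theorem, $x_\infty$ is differentiable almost everywhere on $E$.

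**Step 3: reduction to convergence in mean.** By Fubini's theorem, we may work on one line parallel to a coordinate vector $e$, on which $x_\infty$ is differentiable at almost every point of $E$. Identify the line with $\mathbb R$, write $E$ for its intersection with $E$, and let $v(t)=x_\infty'(t)$.

By (8), $v$ is bounded on $E$. Almost every $t\in E$ is non-isolated in $E$, and $z_\infty(E)\subset S$, so $(v(t),e)\in T_{z_\infty(t)}S$. Thus (6) applies at $t$, with $v=v(t)$, for all $k\ge k_0$. Its errors are summable, so $\lim_k\|u_k(t)-v(t)\|$ exists. By Fatou's lemma it suffices to prove
$$\int_E\|u_K-v\|\,dt\longrightarrow0. \tag{9}$$

**Step 4: derivatives are close to difference quotients.** Put $M=K/(4N)$, and let $\mu$ be the probability measure $dh/(Mh)$ on $[e^{-2M},e^{-M}]$. Take $K$ so large that $e^{-M}\le K^{-3}$. For $t\in E$ define
$$d_k(t,h)=u_k(t+h)-\frac{x_k(t+h)-x_k(t)}h .$$
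We bound the growth of $d_k$, for $k<K$, in two ways.

First, write $y=z_k(t)$ and $z=z_k(t+h)$, and take $V=[H,B]\in\partial G(z)$. For almost every $h$, the recursions for $x_k$ and $u_k$ give the identity
$$d_{k+1}=(I-H)d_k+\frac{G(z)-G(y)-V(z-y)}h .$$
Since $\|z-y\|\le Lh$, it follows that
$$\|d_{k+1}\|\le\|d_k\|+LK^{-2}\quad\text{unless }Lh\in\mathcal B(z_k(t),K^{-2}). \tag{10}$$
For fixed $t$ and $k$, Lemma 4 covers the exceptional $h$ by $C\log K$ intervals $[a,2a]$.

Second, let $g_k=\|u_{k+1}-u_k\|$ on the $K^{-3}$-neighbourhood of $E$, and let $g_k=0$ elsewhere. Define the maximal function
$$g_k^*(t)=\sup_{h>0}\frac1h\int_t^{t+h}g_k .$$
Then $\|d_{k+1}-d_k\|\le g_k(t+h)+g_k^*(t)$, and for every $a>0$,
$$\int_a^{2a}\big(g_k(t+h)+g_k^*(t)\big)\frac{dh}h\le3g_k^*(t).$$

Use the second bound on the exceptional intervals and (10) elsewhere:
$$\int\|d_{k+1}\|\,d\mu\le\int\|d_k\|\,d\mu+\frac L{K^2}+\frac{C\log K}M\,g_k^*(t). \tag{11}$$
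By Cauchy–Schwarz, the Hardy–Littlewood maximal inequality in $L^2$, and (7),
$$\sum_{k<K}\int_Eg_k^*\le C\sqrt K\Big(\sum_{k<K}\|g_k\|_{L^2}^2\Big)^{1/2}\le C\sqrt K .$$
Summing (11) and integrating over $E$ gives
$$\int_E\!\int\|d_K\|\,d\mu\,dt\le\int_E\!\int\|d_0\|\,d\mu\,dt+\frac CK+\frac{C\sqrt K\log K}M .$$
The right side tends to zero. For its first term, $u_0(\cdot+h)$ and the difference quotient of $x_0$ both tend to $u_0$ in $L^1(E)$ as $h\to0$. Hence there are $h_K\in[e^{-2M},e^{-M}]$ with
$$\int_E\|d_K(t,h_K)\|\,dt\longrightarrow0. \tag{12}$$

**Step 5: conclusion.** Write $h=h_K$. If both $t$ and $t+h$ lie in $E$, then
$$\|u_K(t+h)-v(t+h)\|\le\|d_K(t,h)\|+\frac{2\varepsilon_K}h+\Big\|\frac{x_\infty(t+h)-x_\infty(t)}h-v(t)\Big\|+\|v(t)-v(t+h)\|.$$
The integral of each term over such $t$ tends to zero. For the first, use (12). For the second, use $\varepsilon_K/h\le Ne^{-K/(2N)}$. For the third, use (8) and dominated convergence. For the fourth, use continuity of translations in $L^1$.

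Also $|E\setminus(E+h)|\to0$, and $u_K$ and $v$ are bounded on $E$. This proves (9), so $Dx_k\to Dx_\infty$ almost everywhere on $\mathcal E$.

Now let $P$ be an output map. By (8) and Stepanov's theorem, $P\circ z_\infty$ is differentiable almost everywhere on the original set $E$. On a line as above, $z_\infty|_E$ is Lipschitz, and linear interpolation extends it to a Lipschitz curve. Applying (3) to this curve gives, for almost every $t\in E$,
$$(P\circ z_\infty)'(t)=V(v(t),e)\quad\text{for all }V\in\partial P(z_\infty(t)).$$
Also $(P\circ z_k)'(t)=V_k(u_k(t),e)$ with $V_k\in\partial P(z_k(t))$. The $V_k$ are bounded and their cluster points lie in $\partial P(z_\infty(t))$. Since $u_k(t)\to v(t)$, these derivatives converge. ∎

*Proof of the Corollary.* By (1) and the error bound, $\operatorname{dist}(x_k,\operatorname{Fix}F_\theta)$ eventually decreases geometrically. Nonexpansiveness gives $\|x_k-x_\infty\|\le2\operatorname{dist}(x_k,\operatorname{Fix}F_\theta)$, so $\mathcal E=\Theta$. Piecewise affine maps satisfy the error bound by Robinson's theorem [15]. ∎

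PDHG is averaged in a parameter-dependent norm $\|W(\theta)x\|$, with $W$ invertible, tame and locally Lipschitz. In that case apply Theorem 1 in the variable $W(\theta)x$, with output map $W(\theta)^{-1}$.

## 4. Proof of Theorem 2

We start from a nonexpansive map that shrinks a curve to a point without shrinking its length. We then run this map so slowly that each step is firmly nonexpansive.

**Step 1: a hyperbolic map on a cone.** Let $\gamma=(1+\sqrt5)/2$, and define
$$\mathcal K=\{r(\omega_1,\omega_2):r\ge0,\ |\omega_1|=|\omega_2|=1\}\subset\mathbb C^2,\qquad U(r\omega)=\gamma^{-1}r(\omega_1\omega_2,\omega_1).$$
The torus map $\omega\mapsto(\omega_1\omega_2,\omega_1)$ and its inverse $\omega\mapsto(\omega_2,\omega_1\bar\omega_2)$ are $\gamma$-Lipschitz. This follows from the triangle inequality, since $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ has norm $\gamma$. Moreover,
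$$\|r\omega-\tilde r\tilde\omega\|^2=2(r-\tilde r)^2+r\tilde r\|\omega-\tilde\omega\|^2.$$
So $U$ is a positively homogeneous semialgebraic bijection of $\mathcal K$, and
$$\gamma^{-2}\|\zeta-\tilde\zeta\|\le\|U\zeta-U\tilde\zeta\|\le\|\zeta-\tilde\zeta\|,\qquad\|U\zeta\|=\gamma^{-1}\|\zeta\|.$$

We interpolate the iterates of $U$ by the "leapfrog" device from work on the Kneser–Poulsen problem [16]. For $n\in\mathbb Z$ and $\varphi\in[n\pi/2,(n+1)\pi/2]$, put
$$Y(\varphi,\zeta)=\begin{cases}(\cos\varphi\;U^n\zeta,\ \sin\varphi\;U^{n+1}\zeta)&n\text{ even},\\ (\cos\varphi\;U^{n+1}\zeta,\ \sin\varphi\;U^n\zeta)&n\text{ odd}.\end{cases}$$
This is continuous, and $Y(\varphi+2\pi,\zeta)=Y(\varphi,U^4\zeta)$.

Let $d(\varphi)=Y(\varphi,\zeta)-Y(\varphi,\tilde\zeta)$, $a_n=\|U^n\zeta-U^n\tilde\zeta\|$ and $\psi=\varphi-n\pi/2$. Then $\|d\|^2=a_n^2\cos^2\psi+a_{n+1}^2\sin^2\psi$ and $\|d'\|\le a_n$. Hence
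$$\|d(\varphi)\|\text{ is nonincreasing},\qquad\|d'(\varphi)\|\le\gamma^2\|d(\varphi)\|. \tag{13}$$
Also, each $Y(\varphi,\cdot)$ is injective.

**Step 2: a slow clock.** For small $\sigma>0$ write
$$s=\sigma^{1/(2\nu)},\qquad \beta(s)=1-s/10+is,\qquad\delta(s)=\arg\beta(s)=s+O(s^2).$$
For a small $\sigma_0$, let $X\subset\mathbb R\times\mathbb C\times\mathbb C^4=\mathbb R^{11}$ consist of the points $(\sigma,c,y)$ with
$$0<\sigma\le\sigma_0,\qquad0<|c|\le s^3\sigma,\qquad\|y\|\le|c|^2,\qquad y\in Y(\arg c,\mathcal K).$$
If $\varphi$ is an argument of $c$ and $y=Y(\varphi,\zeta)$, set
$$T(\sigma,c,y)=\big((1-s^{3/2})\sigma,\ \ \beta(s)c,\ \ (1-6s^2)Y(\varphi+\delta(s),\zeta)\big).$$
This does not depend on the choice of $\varphi$. Both $X$ and $T:X\to\mathbb R^{11}$ are semialgebraic. Indeed, for $\varphi\in[0,2\pi)$ only finitely many powers of $U$ occur, and the sines and cosines are semialgebraic functions of $c$ and $\beta(s)c$.

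Put $R=2T-I$. We claim that for $x,\tilde x\in X$ with $s\ge\tilde s$,
$$\|Rx-R\tilde x\|\le(1-s^2+Cs^3)\|x-\tilde x\|, \tag{14}$$
where $C$ is independent of the small number $\sigma_0$.

Choose arguments with $|\varphi-\tilde\varphi|\le\pi$. We will use the elementary bounds
$$|\tilde c|\,(s-\tilde s)\le s^3(\sigma-\tilde\sigma),\qquad|\tilde c|\,|\varphi-\tilde\varphi|\le\pi|c-\tilde c|. \tag{15}$$

The first components of $Rx$ and $R\tilde x$ differ by at most $(1-2s^{3/2})(\sigma-\tilde\sigma)\le(1-s^2)(\sigma-\tilde\sigma)$.

For small $s$ we have $|2\beta(s)-1|\le1-s^2$. By (15), the second components differ by at most $(1-s^2)|c-\tilde c|+Cs^3(\sigma-\tilde\sigma)$.

The third component of $Rx$ is
$$\rho(s,\varphi,\zeta)=2\tau Y(\varphi+\delta(s),\zeta)-Y(\varphi,\zeta),\qquad\tau=1-6s^2.$$
First vary only $\zeta$. Put $d=d(\varphi)$ and $d^+=d(\varphi+\delta(s))$. Since $\gamma^2<3$, (13) gives $\|d^+\|\le\|d\|$ and $\|\tau d^+-d\|\le3s\|d\|$ for small $s$. Hence
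$$\|2\tau d^+-d\|^2=2\|\tau d^+\|^2+2\|\tau d^+-d\|^2-\|d\|^2\le(1-6s^2+72s^4)\|d\|^2\le(1-s^2)^2\|d\|^2 .$$
Next vary the clock. Use (13) with one of the two points equal to $0$, Grönwall's inequality, $\|\tilde y\|\le|\tilde c|^2$ and (15):
$$\|Y(\varphi,\tilde\zeta)-\tilde y\|+\|\rho(s,\varphi,\tilde\zeta)-\rho(\tilde s,\tilde\varphi,\tilde\zeta)\|\le C\|\tilde y\|\big(|\varphi-\tilde\varphi|+s-\tilde s\big)\le Cs^3\|x-\tilde x\|.$$
So the third components differ by at most $(1-s^2)\|y-\tilde y\|+Cs^3\|x-\tilde x\|$. Combining the three components proves (14).

**Step 3: extension with a unique fixed point.** Let $\Psi(x)=(1+\|x\|^3)x$. On $X$ we have $\|Rx\|\le2s$, and $\Psi$ is $(1+32s^3)$-Lipschitz on the ball of radius $2s$. By (14), $\Psi\circ R$ is nonexpansive on $X$ if $\sigma_0$ is small.

By the definable Kirszbraun theorem [17], a semialgebraic nonexpansive map on a subset of Euclidean space has a semialgebraic nonexpansive extension to the whole space. Let $R_1$ extend $\Psi\circ R$. By continuity, $R_1(0)=0$.

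The map $\Psi^{-1}$ is the proximal map of $\|x\|^5/5$. It is nonexpansive and strictly decreases every nonzero norm. Thus $R:=\Psi^{-1}\circ R_1$ is a nonexpansive extension of $R$, with $\|Rx\|<\|x\|$ for $x\ne0$. Consequently $T:=(I+R)/2$ is semialgebraic and firmly nonexpansive on $\mathbb R^{11}$, and its only fixed point is $0$.

**Step 4: the orbit.** Let $\sigma_{k+1}=(1-s_k^{3/2})\sigma_k$. Then $s_{k+1}^{-3/2}-s_k^{-3/2}$ has a positive limit, so $s_k\asymp k^{-2/3}$. In particular, $\sum s_k^2<\infty$ and $\sigma_k=O(k^{-\nu})$. For $c_0,r_0>0$ put
$$\varphi_k=\sum_{j<k}\delta(s_j),\qquad c_k=c_0\prod_{j<k}\beta(s_j),\qquad\pi_k=\prod_{j<k}(1-6s_j^2),$$
$$\omega(\theta)=\frac{1+i\theta}{1-i\theta},\qquad\zeta(\theta)=r_0(\omega(\theta),1),\qquad y_k(\theta)=\pi_kY(\varphi_k,\zeta(\theta)).$$
We have
$$\varphi_k\asymp k^{1/3},\qquad|c_k|\asymp c_0e^{-\varphi_k/10},\qquad\pi_k\downarrow\pi_\infty>0,\qquad\|y_k\|\le Cr_0\gamma^{-2\varphi_k/\pi}.$$
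Note that $(2/\pi)\log\gamma>1/5$. Choosing first $c_0$ and then $r_0$ small therefore ensures $(\sigma_k,c_k,y_k(\theta))\in X$ for all $k$ and $\theta$. This sequence is then the orbit of $\xi(\theta)=(\sigma_0,c_0,y_0(\theta))$ under $T$. Its norm is $O(k^{-\nu})$, uniformly in $\theta$.

With the Fibonacci numbers $f_0=0$, $f_1=1,\dots$, we have
$$U^n\zeta(\theta)=r_0\gamma^{-n}\big(\omega^{f_{n+1}},\omega^{f_n}\big).$$
Since $f_{n+1}\ge\gamma^{n-1}$ and $|\omega'|\ge1$ on $(0,1)$, its derivative has norm at least $r_0/\gamma$. Hence $\|y_k'(\theta)\|\ge\pi_\infty r_0/\gamma$.

Define $F(x,\theta)=T(x+\xi(\theta))-\xi(\theta)$. Its unique fixed point is $-\xi(\theta)$, and its orbit from $0$ is $T^k\xi(\theta)-\xi(\theta)$. This proves the first assertion.

**Step 5: Douglas–Rachford.** We use a form of Fitzpatrick's function [18]. On $\mathbb R^{11}\times\mathbb R^{11}$ define
$$f(a,b)=\tfrac12\big(\|a\|^2-\|b\|^2\big)+\tfrac12\sup_x\big\{\|b-Rx/2\|^2-\|a-x/2\|^2\big\}.$$
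This is a semialgebraic supremum of affine functions. At $(a,b)=(x/2,Rx/2)$ the supremum is attained at $x$, because $R$ is nonexpansive. So $(x/2,-Rx/2)$ is a subgradient there, and
$$\operatorname{prox}_f(x,0)=(x/2,Rx/2),\qquad(2\operatorname{prox}_f-I)(x,0)=(0,Rx).$$
Reflection in the diagonal $\Delta=\{a=b\}$ swaps the two components. Hence the Douglas–Rachford step for $\min_\Delta f$ sends $(x,0)$ to $(Tx,0)$.

The minimizer is unique: $f(0,0)=0$, whereas $f(a,a)\ge\frac12\|a-R(2a)/2\|^2>0$ for $a\neq0$. Translating the problem by $-(\xi(\theta),0)$ reproduces the orbit of Step 4. The formula for $\operatorname{prox}_f$ shows that the derivatives of the primal iterates fail as well. ∎

## 5. Proof of Theorem 3

We construct a definable curve that follows the anchored iterates very closely. "Generic" means on a dense open definable subset of $\Theta$. The complement of such a set has dimension less than $m$. We need a standard fact, closely related to [9].

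**Lemma 7.** *Let $\phi(t,\theta)$ be definable and bounded as $t\to\infty$ for each $\theta$. Its limit $\phi_\infty$ is generically $C^1$, and $D_\theta\phi(t,\theta)\to D\phi_\infty(\theta)$ for generic $\theta$.*

*Proof.* We may assume $\phi$ is scalar. By cell decomposition, near a generic $\theta$ and for large $t$, the function $\phi$ is $C^2$, and $\partial_t\phi$ and each $\partial_t\partial_{\theta_i}\phi$ have constant sign. The limits of $\phi$ and $\partial_{\theta_i}\phi$ are definable. Near a generic point each of them is therefore continuous or identically $\pm\infty$. By Dini's theorem, convergence is locally uniform. An infinite limit of $\partial_{\theta_i}\phi$ would contradict the mean value theorem and finiteness of $\phi_\infty$. So convergence holds locally in $C^1$. ∎

We also use two elementary facts.

(i) If $f$ is definable and $f(t)=O(t^{-a})$ with $a\ge0$, then $f'(t)=O(t^{-a-1})$. Indeed, each coordinate of $f'$ is eventually monotone and of constant sign; integrate it over $[t/2,t]$ or $[t,2t]$.

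(ii) If $0\le a_{k+1}\le(1-\lambda_k)a_k+O(k^{-b})$ with $b\ge1$, then $a_k=O(k^{\alpha-b})$. This is Chung's lemma. It follows by induction, since $k^{\alpha-b}-(k+1)^{\alpha-b}=o(k^{-b})$.

**Step 1: a definable approximate orbit.** Put $\lambda(t)=(t+2)^{-\alpha}$ and $\Phi_t(x,\theta)=(1-\lambda(t))F(x,\theta)$. Write $\Delta y(t)=y(t+1)-y(t)$. Start from $y_{-1}=0$, and define $y_j(t,\theta)$ as the unique solution of
$$y_j=\Phi_t(y_j,\theta)-\Delta y_{j-1}.$$
It exists because $\Phi_t(\cdot,\theta)$ is a contraction, and it is definable. Its residual is
$$r_j(t):=y_j(t+1)-\Phi_t(y_j(t),\theta)=\Delta(y_j-y_{j-1})(t).$$
The contraction property gives $\|y_{j+1}-y_j\|\le\|r_j\|/\lambda(t)$.

Fix $\theta$. By Browder's theorem [19], the fixed point $y_0(t,\theta)$ of $(1-\lambda(t))F_\theta$ tends to $x^*(\theta)$. By (i) and induction,
$$y_j-y_{j-1}=O(t^{-j(1-\alpha)}),\qquad r_j=O(t^{-1-j(1-\alpha)}).$$
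Choose $j\ge1/(1-\alpha)$ and set $y=y_j$. For every $\theta$,
$$y(t,\theta)\to x^*(\theta),\qquad y(t+1,\theta)-\Phi_t(y(t,\theta),\theta)=O(t^{-2}). \tag{16}$$
By (ii), every orbit of (2) satisfies $\|x_k-y(k,\theta)\|=O(k^{\alpha-2})$. In particular,
$$\|x_k-y(k,\theta)\|\le1/k\quad\text{for large }k. \tag{17}$$

**Step 2: the derivative of $y$ almost solves the differentiated recursion.** Let $W(t,\theta)=D_\theta y(t,\theta)$ where this exists, and let $W=0$ elsewhere. By Lemma 7, $W(t,\theta)\to Dx^*(\theta)$ generically. Define
$$\eta(t,\theta)=\max\big\|(1-\lambda(t))(AW(t,\theta)+B)-W(t+1,\theta)\big\|,$$
where the maximum is over $\|x-y(t,\theta)\|\le1/t$ and $[A,B]\in\mathcal J(x,\theta)$. We claim that $\eta(t,\theta)=O(1/t)$ for generic $\theta$.

Choose a maximizer $(x,A,B)(t,\theta)$ definably, and put
$$w=t\big(x-y(t,\theta)\big),\qquad\tilde w=t\big(\Phi_t(x,\theta)-y(t+1,\theta)\big).$$
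Both are bounded as $t\to\infty$, by (16) and nonexpansiveness. By Lemma 7, so are $D_\theta w$ and $D_\theta\tilde w$ for generic $\theta$.

By cell decomposition, all these maps are $C^1$ near a generic $\theta$ for large $t$. Apply (3) along coordinate segments in $\theta$. By continuity, the resulting identity
$$D_\theta\big[\Phi_t(x(t,\theta),\theta)\big]=(1-\lambda(t))(A\,D_\theta x+B)$$
holds everywhere in that region. Substituting the definitions of $w$ and $\tilde w$ gives
$$(1-\lambda(t))(AW(t,\theta)+B)-W(t+1,\theta)=\frac{D_\theta\tilde w-(1-\lambda(t))A\,D_\theta w}{t}.$$
This is $O(1/t)$, proving the claim.

**Step 3: convergence.** For generic $\theta$ and large $k$, (17) gives
$$\|J_{k+1}-W(k+1,\theta)\|\le(1-\lambda_k)\|J_k-W(k,\theta)\|+\eta(k,\theta).$$
By (ii), $J_k-W(k,\theta)=O(k^{\alpha-1})$. Hence $J_k\to Dx^*(\theta)$. The generic set does not depend on the initialization or the selections. In a polynomially bounded structure, $W(t,\theta)-Dx^*(\theta)$ also decays like a power of $t$, which gives the stated rate.

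Now decompose the non-generic set into finitely many $C^1$ cells. Each cell of positive dimension is the image of an open subset of some $\mathbb R^{m'}$, $m'<m$, under a definable $C^1$ embedding $\psi$. The map $F(x,\psi(\cdot))$ satisfies the hypotheses, with conservative Jacobian $\{[A,B\,D\psi]\}$, and $J_kD\psi$ solves its recursion (2). Induction on $m$ gives the required partition.

**Step 4: failure at $\alpha=1$.** On $\mathbb C\times(0,1)$ take $F(x,\theta)=1+\omega(\theta)(x-1)$, with $\omega$ as in Section 4. This is a rotation with unique fixed point $x^*=1$. For $\lambda_k=1/(k+2)$ and $x_0=0$,
$$x_k=1-\frac{1-\omega^{k+1}}{(k+1)(1-\omega)},\qquad x_k'=\frac{\omega^k\omega'}{1-\omega}+O(1/k).$$
So $x_k'$ does not tend to $(x^*)'=0$ at any $\theta$. ∎
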